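\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trop}{trop}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gtemp}{\pi_1^{\mathrm{temp}}}
\newcommand{\gtop}{\pi_1^{\mathrm{top}}}
\newcommand{\ga}{\pi_1^{\mathrm{alg}}}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
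\newcommand{\oM}{\overline M}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title{Constructibility and cospecialization of the $(p')$-tempered\\ fundamental group without reduction hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{}
In a proper and smooth family of varieties, the prime-to-$p$ algebraic fundamental group of the geometric fibres does not vary. This is Grothendieck's specialization theorem \cite[X]{sga}. Over a nonarchimedean field there is a finer invariant, the tempered fundamental group of Y.~André \cite{andre}. For a smooth variety $X$ and a set of primes $\LL$, it is given by
\[\gtemp(X)^{\LL}=\varprojlim_Z\Gal(Z^\infty/X).\]
Here $Z$ runs through the finite Galois coverings whose degree involves only primes of $\LL$, and $Z^\infty$ is the universal covering of the Berkovich space $Z^{\an}$. This group records the loops of infinitely many Berkovich spaces at once, and it does vary in families.

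Elliptic curves show what to expect. Suppose that $\LL$ does not contain the residual characteristic $p$, and put $\ZZ_\LL=\prod_{\ell\in\LL}\ZZ_\ell$. The group is $\ZZ_\LL^2$ if $|j|\le 1$ and $\ZZ_\LL\times\ZZ$ if $|j|>1$. So it takes finitely many values, and an inequality decides between them. It is constant near each rigid point of the $j$-line. It jumps at the Gauss point, but there the nearby groups map with dense image to the limit group. We prove that these three properties are general.

For curves, the group is computed from the stable reduction by S.~Mochizuki's graph of groups \cite{mochi}, and E.~Lepage constructed cospecialization homomorphisms in \cite{cosp1}. In \cite{cosp2}, which is our starting point, he extended them to higher dimensions under several assumptions. The family must extend to a proper polystable log fibration, over a base which is log smooth over a discrete valuation ring. The points must be discretely valued, and the polysimplicial sets of the fibres are subject to a freeness condition. A given family has no reason to come with such a model.

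For arbitrary families, E.~Hrushovski and F.~Loeser \cite{HL} proved that the Berkovich fibres have finitely many homotopy types. Their theorem applies to each covering $Z$ separately, and gives a partition of the base which depends on $Z$. To control the tempered group, one partition, or one neighbourhood, has to serve for all coverings.

\subsection*{}
Nonarchimedean fields are complete and nontrivially valued, of any characteristic. An \emph{analytic point} of a scheme $Y$ is a morphism $y:\Spec C\to Y$, where $C$ is an algebraically closed nonarchimedean field. We write $p(y)\ge0$ for the residual characteristic of $C$. A \emph{smooth family} is a smooth, separated, finitely presented morphism whose geometric fibres are nonempty and connected.

\begin{thm}[Constructibility]\label{A}
Let $A$ be a ring and $X\to\Spec A$ a smooth family, not necessarily proper. There are $a_1,\dots,a_n\in A$ with the following property. If two analytic points $y,y'$ of $\Spec A$ satisfy
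\[|a_j(y)|\le|a_k(y)|\iff|a_j(y')|\le|a_k(y')|\qquad\text{for all }j,k,\]
then $\gtemp(X_y)^\LL\simeq\gtemp(X_{y'})^\LL$ for every set of primes $\LL$ containing neither $p(y)$ nor $p(y')$.
\end{thm}

The two points may have values in different fields. It follows that a bounded family has finitely many $(p')$-tempered fundamental groups, and that only countably many such groups exist. Those of mixed characteristic all come from varieties over $\overline{\mathbf Q}$ (corollary~\ref{finite}).

\begin{thm}[Cospecialization]\label{B}
Let $K$ be a nonarchimedean field of residual characteristic $p\notin\LL$, let $Y$ be a $K$-scheme of finite type and $X\to Y$ a proper smooth family. Every $y_0\in Y^{\an}$ has a neighbourhood $N$ such that, for all $y\in N$, there is a continuous homomorphism
\[\gtemp(X_{\bar y})^\LL\to\gtemp(X_{\bar y_0})^\LL\]
which has dense image and induces an isomorphism of pro-$\LL$ completions. If $y_0$ is a rigid point, it is an isomorphism.
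\end{thm}

The homomorphisms of theorems~\ref{A} and~\ref{B} depend on choices. Unlike those of \cite{cosp2}, they are not claimed to be functorial. Our last result also covers wild coverings. It shows that the jumps of the fibres disappear in the total space.

\begin{thm}[Homotopy sequence]\label{C}
Let $Y$ be a smooth connected variety over an algebraically closed nonarchimedean field, and $X\to Y$ a proper smooth family with a section. Let $\LL$ be any set of primes. For every geometric point $\bar y$ of $Y^{\an}$, the image of $\gtemp(X_{\bar y})^\LL$ is dense in the kernel of the surjection $\gtemp(X)^\LL\to\gtemp(Y)^\LL$.
\end{thm}

For theorem~\ref{A} we descend the family to a base of finite type over $\ZZ$. There A.~J.~de Jong's theorem presents it, generically and up to a radicial morphism, as the quotient of a log smooth family by a finite group $G$, whose order may be divisible by $p$. Each $\LL$-covering then gives a Kummer étale covering, and so a finite poset of strata with an action of $G$. This poset computes the topological coverings, and it is constant along strata of the base which do not depend on the covering.

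The alteration gives no control on the fibres over its degeneracy locus, where the point $y_0$ of theorem~\ref{B} may lie. We therefore proceed in two stages. For a single covering, a homomorphism exists on some neighbourhood of $y_0$ by compactness. These neighbourhoods may shrink to $y_0$ as the covering grows. But when each homomorphism is read on the constant poset it takes finitely many values, and this allows us to pass to the limit along an ultrafilter.

Several ingredients are borrowed. V.~Berkovich introduced Galois alterations into the study of the topology of analytic spaces \cite{berk99}, and Lepage applied them to the tempered group of a single variety \cite{metric}. F.~Orgogozo used alterations to study the prime-to-$p$ algebraic fundamental group in families \cite{org}. The tameness argument in proposition~\ref{covers} is M.~Kisin's \cite{kisin}, and the local trivializations in lemma~\ref{level} are of the kind used in \cite{kisinloc}. Proposition~\ref{tube} is a variant of the skeleton theorems of \cite{berk99} and \cite[\S3]{cosp2}. We prove it with a tropicalization map, a tool familiar from \cite{thu,GRW}.

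\subsection*{}
Section 1 collects the results that we use. In \S2 we construct the log smooth families and the posets attached to their coverings. In \S3 we compare these posets with Berkovich spaces and prove theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in \S4.

\section{Preliminaries}

\subsection{Tempered fundamental group}

The letter $\Gamma$ denotes a discrete group. If a finite group $H$ acts on a topological space $A$, we write $\mathrm H^1_H(A,\Gamma)$ for the set of isomorphism classes of $H$-equivariant $\Gamma$-torsors on $A$. An \emph{$\LL$-group} is a finite group whose order has all its prime factors in $\LL$.

Let $X$ be a smooth connected variety over an algebraically closed nonarchimedean field, and $Z\to X$ a connected finite étale Galois covering with group $H$. The group $\pi(Z/X)=\Gal(Z^\infty/X)$ is an extension of $H$ by $\gtop(Z^{\an})$, and covering theory gives
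\begin{equation}\label{rep}
\mathrm H^1_H(Z^{\an},\Gamma)=\Hom(\pi(Z/X),\Gamma)/\text{conjugation}.
\end{equation}
The group $\gtemp(X)^\LL$ is the limit of the $\pi(Z/X)$, over the pointed $Z$ for which $H$ is an $\LL$-group. It surjects onto each of them, and its pro-$\LL$ completion is $\varprojlim H=\ga(X)^\LL$ (\cite[III.2.1]{andre}, \cite[\S1.1]{cosp2}).

\begin{lem}\label{tower}
Let $(\pi_i)$ and $(\pi'_i)$ be projective systems of discrete groups indexed by $\mathbf N$, with surjective transition maps. Let $\phi_i:\pi_i\to\pi'_i$ be homomorphisms which commute with the transition maps up to conjugation. Then suitable conjugates of the $\phi_i$ define a continuous homomorphism $\varprojlim\pi_i\to\varprojlim\pi'_i$. It has dense image if the $\phi_i$ are surjective, and it is an isomorphism if they are bijective.
\end{lem}
\begin{proof}
Suppose that $\phi_0,\dots,\phi_i$ have been made compatible. The next square commutes up to conjugation by an element of $\pi'_i$. Lift this element to $\pi'_{i+1}$ and use it to correct $\phi_{i+1}$. The last assertions follow, since $\varprojlim\pi_i$ surjects onto each $\pi_i$.
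\end{proof}

By Yoneda's lemma in the category of groups and outer homomorphisms, we obtain the following consequence. If $(Z_i)$ is a cofinal sequence of Galois $\LL$-coverings, then $\gtemp(X)^\LL$ is determined up to isomorphism by the inductive system of functors $\Gamma\mapsto\mathrm H^1_{H_i}(Z_i^{\an},\Gamma)$.

\subsection{Log schemes}

Log schemes and their fibre products are fine and saturated. We write $\oM=M/O^*$, and $X^\circ$ for the open subset where the log structure of $X$ is trivial. The \emph{strata} of a log regular scheme are the connected components of the loci where the rank of $\oM^{\gp}$ is constant. They are regular, hence irreducible. We abbreviate Kummer étale to két.

\begin{enumerate}[(L1)]
\item A log scheme which is log smooth over a log regular one is log regular \cite[th.~8.2]{kato}. If $X$ is log regular and $|H|$ is invertible on $X$, restriction is an equivalence between két $H$-torsors on $X$ and étale $H$-torsors on $X^\circ$ \cite[th.~7.6]{ill}.
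\item A log scheme which is proper over a strictly henselian noetherian local ring has the same két coverings as its closed fibre (Orgogozo; see \cite[\S1.2.2]{cosp2}).
\item Let $X\to S$ be of finite type, with $S$ noetherian and log regular. It becomes integral after base change to a log blow-up of $S$ \cite[th.~1.1 and the remarks after it]{fkato}. An integral morphism of finite type becomes saturated once the $n$-th roots of the elements of a chart of the base are adjoined, for a suitable $n$ \cite[II.3.4]{tsuji}. For a két covering of a log smooth saturated morphism, $n$ may be taken invertible \cite[\S1.2.3]{cosp2}. Saturated morphisms are stable under base change, and their base change is the usual one on underlying schemes.
\item Let $X\to S$ be log smooth and saturated. Then it is flat. Let $x$ be a geometric point of $X$ with image $s$, and put $P=\oM_{S,s}$, $Q=\oM_{X,x}$. The map $P\to Q$ is injective and $Q^{\gp}/P^{\gp}$ is free. There are compatible local charts by $P$ and $Q$, and for any such charts the morphism $X\to S\times_{\Spec\ZZ[P]}\Spec\ZZ[Q]$ is smooth at $x$ \cite[I.4.8, IV.3.3]{ogus}.
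\end{enumerate}

\subsection{Topology of Berkovich spaces}\label{top}

A continuous map is a \emph{$1$-equivalence} if pullback is an equivalence on $\Gamma$-torsors for every $\Gamma$. If it is equivariant under a finite group, pullback is then an equivalence on equivariant torsors as well. A space is \emph{$1$-connected} if its map to a point is a $1$-equivalence. We use three standard facts of sheaf theory.

\begin{enumerate}[(T1)]
\item A proper map of locally compact Hausdorff spaces with $1$-connected fibres is a $1$-equivalence.
\item If a finite group $G$ acts on a Hausdorff space $A$, the torsors on $A/G$ are the equivariant torsors on $A$ such that the stabilizer of each point acts trivially on the stalk.
\item On a cofiltered limit of compact Hausdorff spaces, torsors and their isomorphisms come from a finite stage. The same holds equivariantly under a finite group.
\end{enumerate}

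We give a finite poset $\cP$ the topology in which the closure of $\sigma$ is $\{\tau\le\sigma\}$. A torsor on $\cP$ is then a family of principal homogeneous $\Gamma$-sets indexed by $\cP$, with a transitive system of isomorphisms for the pairs $\tau\le\sigma$.

\begin{lem}\label{poset}
Let $r:A\to\cP$ be continuous. If each $A_\sigma=r^{-1}\{\tau\le\sigma\}$ is $1$-connected, then $r$ is a $1$-equivalence.
\end{lem}
\begin{proof}
A torsor $E$ on $A$ gives the torsor $\Phi:\sigma\mapsto E(A_\sigma)$ on $\cP$. The evident isomorphisms $r^*\Phi\simeq E$ on the $A_\sigma$ agree on overlaps, and they glue because the $A_\sigma$ form a finite closed cover. This construction is quasi-inverse to $r^*$.
\end{proof}

A subset of the analytification of an affine variety is \emph{semialgebraic} if it is a finite boolean combination of sets $\{|f|\le\lambda|g|\}$, with $f,g$ regular functions and $\lambda\ge0$.

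\begin{enumerate}[(B1)]
\item A semialgebraic set is locally contractible and has the homotopy type of a finite complex. In particular it has finitely many connected components. Over an algebraically closed field, extension of scalars is a homotopy equivalence \cite[ch.~14]{HL}.
\item If $U$ is a dense open subset of a smooth variety $X$, then $U^{\an}\to X^{\an}$ is a $1$-equivalence (\cite[III.1.1.4]{andre}; see also \cite[\S1.1]{metric}).
\item Let $\mathfrak F$ be a smooth, separated, quasicompact formal scheme over $O_C$ whose special fibre is nonempty and connected. Then its generic fibre is contractible, and exactly one of its points reduces to the generic point of the special fibre \cite[th.~5.2]{berk99}.
\end{enumerate}

By (B1) and (B2), an extension of algebraically closed fields induces a $1$-equivalence on any smooth variety.

Let $V$ be a scheme of finite type over a nonarchimedean field and $v\in V^{\an}$. Let $\bar v$ be a geometric point above $v$, with values in the completed algebraic closure of $\mathcal H(v)$. A \emph{neighbourhood of $\bar v$} consists of an affine étale $V$-scheme $V'$, a lift of $\bar v$ to $V'$, and a compact semialgebraic neighbourhood $N\subset V'^{\an}$ of the image of this lift. The image of $N$ is a neighbourhood of $v$. For $W\to V$ proper, let $W_N$ be the part of $(W\times_VV')^{\an}$ above $N$. By Krasner's lemma every finite separable extension of $\mathcal H(v)$ occurs in some $V'$, so that
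\begin{equation}\label{lim}
W_{\bar v}^{\an}=\varprojlim_N W_N .
\end{equation}
Thus (T3) extends torsors and isomorphisms from the geometric fibre to a neighbourhood.

\section{Log alterations of a smooth family}

In this section $Y$ is an integral affine scheme of finite type over $\ZZ$, and $X\to Y$ is a smooth family. We first dominate it by a log smooth family with a finite group action. We then show that the $\LL$-coverings of the fibres spread out két locally on the new base, and we attach a finite poset to each of them.

\subsection{Existence of log alterations}

\begin{dfn}\label{alt}
A \emph{log alteration} of $X\to Y$ consists of the following data.
\begin{enumerate}[(a)]
\item A regular integral scheme $S$, proper over $\ZZ$, with the log structure of a strict normal crossings divisor, and a dominant morphism $S^\circ\to Y$.
\item A proper, log smooth, saturated morphism $\cX\to S$, with an action of a finite group $G$ over $S$. We require that $\cX_{S^\circ}\to S^\circ$ be a smooth family, that $\cX^\circ$ be the complement in it of a relative normal crossings divisor, and that $\cX^\circ\to S^\circ$ have a section.
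\item $G$-invariant global sections $m_1,\dots,m_\nu$ of $\oM_\cX$ which, together with $\oM_S$, span $\oM^{\gp}_\cX\otimes\mathbf Q$ at every point.
\item A $G$-invariant $S^\circ$-morphism $\cX^\circ\to X_{S^\circ}$, which extends to $\cX_{S^\circ}$ if $X\to Y$ is proper.
\item An open subset $U\subset X_{S^\circ}$, dense in every fibre, whose preimage $U'\subset\cX^\circ$ is a $G$-torsor over a scheme which is finite, radicial and surjective over $U$. We require that, away from a closed subset of codimension $\ge2$ in every fibre, the complement of $U$ be a disjoint union of divisors which are smooth families over $S^\circ$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{exist}
The family $X\to Y$ has a log alteration.
\end{prop}
\begin{proof}
We may assume that the relative dimension $d$ is positive. By \cite[th.~4.1, 8.2]{dJ96}, an integral scheme proper over $\ZZ$ has a regular alteration in which the preimage of any given proper closed subset lies in a strict normal crossings divisor. By a \emph{change of base} we mean replacing $S$ by such an alteration, whose boundary contains the preimage of the old one, and pulling $\cX$ back. It may be chosen to dominate any given alteration. Each requirement of the definition, once met, survives a change of base.

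Compactify $X\to Y$ into a morphism $\overline X\to\overline Y$ of integral schemes proper over $\ZZ$. By \cite[th.~5.9]{dJ97} there are a finite group $G_1$, an equivariant tower $X_d\to\dots\to X_0$, compatible invariant alterations $X_d\to\overline X$ and $X_0\to\overline Y$, and $G_1$-stable closed subsets $D_i\subsetneq X_i$, such that:
\begin{itemize}
\item the field $\kappa(X_d)^{G_1}$ is purely inseparable over $\kappa(X)$;
\item $X_i\to X_{i-1}$ is a projective nodal curve with geometrically connected fibres, smooth over the complement of $D_{i-1}$;
\item $D_i$ is the union of the preimage of $D_{i-1}$ and of disjoint sections of the smooth locus;
\item $D_d$ contains the preimage of $\overline X\setminus X$.
\end{itemize}
Let $G$ be the group of automorphisms of $X_d$ induced by the elements of $G_1$ which act trivially on $X_0$. By Galois theory $\kappa(X_d)^G=\kappa(X_d)^{G_1}\kappa(X_0)$, which is purely inseparable over $\kappa(X)\kappa(X_0)$.

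Choose a regular alteration $S\to X_0$ whose boundary contains the preimages of $D_0$ and of $\overline Y\setminus Y$. A pointed nodal curve over a log regular scheme, smooth over the trivial locus, is log smooth for its natural log structure \cite[VI, 1.9]{ILO}. Hence $X_d\times_{X_0}S$ is log smooth over $S$. Resolve it by the functorial log blow-up of \cite[VIII, 3.4.9]{ILO}. Then blow up the closures of the boundary strata in order of decreasing codimension, as in \cite[7.2]{dJ96}.

The result $\cX$ is regular, is log smooth over $S$, and carries an action of $G$. Its boundary is a normal crossings divisor which is a sum of regular $G$-stable divisors, namely the strict transforms of the old boundary and of the exceptional divisors of the successive steps. These give the sections $m_j$ of (c). Since the monoids of $\cX$ are free, $\cX_{S^\circ}$ is smooth over $S^\circ$ and its boundary has relative normal crossings.

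The morphism in (d) comes from $X_d\to\overline X$. The section in (b) and the open set in (e) exist over an algebraic closure of $\kappa(S)$, so they exist after a change of base.

It remains to make $\cX\to S$ saturated. Take the log blow-up of $S$ given by (L3), cover it by finitely many charts, and adjoin to $\kappa(S)$ the roots required by (L3) on each of them. A change of base dominating the resulting normalization factors locally through these root constructions, so it makes $\cX\to S$ saturated.
\end{proof}

\subsection{Coverings of the fibres}\label{nbhd}

Fix a log alteration and a geometric point $\bar s$ of $S$ whose characteristic $p$ is not in $\LL$. Let $t_1,\dots,t_k$ be local equations of the boundary components through $\bar s$. A \emph{két neighbourhood} of $\bar s$ will mean a connected scheme
\[T=S'[t_1^{1/n},\dots,t_k^{1/n}].\]
Here $S'$ is an affine étale neighbourhood of $\bar s$, on which $n$ is invertible and the boundary is $t_1\cdots t_k=0$. We also ask that the common zero locus $\Sigma_T$ of the $t_j^{1/n}$ be connected. These roots give a chart of $T$ by $P=\mathbf N^k$. Put $\tS=\varprojlim T$ and $\tS^\circ=\varprojlim T^\circ$.

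\begin{prop}\label{covers}
For every geometric point $y$ of $\tS^\circ$ and every $\LL$-group $H$, restriction is an equivalence between $H$-torsors on $X_{\tS^\circ}$ and $H$-torsors on $X_y$.
\end{prop}
\begin{proof}
We first prove the same statement for $\cX^\circ$. Let $S_0$ be the strict localization of $S$ at $\bar s$, and $\Pi=\ga(\cX^\circ_y)^\LL$. By (b) and \cite[XIII, 4.3, 4.4]{sga}, the group $\ga(S_0^\circ)$ acts on $\Pi$. Moreover, for $B$ connected over $S_0^\circ$, the $H$-torsors on $\cX_B^\circ$ are classified by the homomorphisms $\Pi\rtimes\ga(B)\to H$.

We claim that the action is tame along the boundary. Let $R$ be the strict henselization of $S_0$ at a generic point of the boundary. We may assume that its residual characteristic is $p>0$. Let $F$ be its fraction field and $I$ the wild inertia group of $F$. An $H$-torsor on $\cX^\circ_{F^{\rm sep}}$ is defined over a finite Galois extension of $F$. Give the valuation ring $R'$ of this extension its standard log structure. By (L1) the torsor extends to a két torsor on $\cX_{R'}$.

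The group $I$ acts trivially on the closed log point of $R'$, and therefore on the closed log fibre of $\cX_{R'}$. By (L2) the torsor is canonically $I$-equivariant. So every homomorphism $\Pi\to H$ extends to $\Pi\rtimes I$. The extension kills the pro-$p$ group $I$, hence the homomorphism is $I$-invariant. Thus $I$ acts trivially on $\Pi$, as claimed.

By Abhyankar's lemma \cite[XIII, 5.3]{sga}, $\tS^\circ$ is the universal tame covering of $S_0^\circ$. Hence $\ga(\tS^\circ)$ acts trivially on $\Pi$ and has no nontrivial $\LL$-quotient. This gives the statement for $\cX^\circ$.

Now turn to $X$. By (e), torsors on $U$ are the same as $G$-equivariant torsors on $U'$. On a normal scheme, restriction to a dense open subset is fully faithful. So torsors on $X$ embed fully faithfully into $G$-equivariant torsors on $\cX^\circ$, both over $\tS^\circ$ and over $y$. This proves full faithfulness.

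Conversely, a torsor on $X_y$ gives an equivariant torsor on $\cX^\circ_y$. It extends over some $T^\circ$ on which $|H|$ is invertible, and then descends to $U_{T^\circ}$. Along each divisor of (e), this torsor is étale locally a sum of Kummer coverings \cite[XIII, 5.5]{sga}. Its ramification index is therefore constant along the divisor and can be read on the fibre at $y$, where it is $1$. By Zariski--Nagata purity the torsor extends to $X_{T^\circ}$. Its fibre at $y$ agrees with the given torsor on $U_y$, hence on $X_y$.
\end{proof}

\subsection{The poset of a covering}\label{strata}

Let $T$ be a két neighbourhood and $Z\to X_{T^\circ}$ an $H$-torsor, with $|H|$ invertible on $T$. By (L1) its pullback to $\cX_T^\circ$ extends to a két torsor $\cZ\to\cX_T$, on which $G\times H$ acts. Let $\cP_Z$ be the finite set of strata of $\cZ$ lying over $\Sigma_T$, ordered by
\[\tau\le\sigma\iff\sigma\subset\overline\tau .\]
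We say that $T$ is \emph{adapted} to $Z$ if $\cZ\to T$ is saturated and each $\sigma\in\cP_Z$ is a smooth family over $\Sigma_T$.

Assume that $\cZ\to T$ is saturated. By (c), the sheaf $\oM_\cZ^{\gp}\otimes\mathbf Q$ is generated by its global sections $m_j$ and $t_j$. So $\oM_\cZ$ is a subquotient of a constant sheaf, and hence comes from the Zariski site. By Hilbert's theorem 90, the charts of (L4) then exist on Zariski open sets. The sheaf $\oM_\cZ$ is constant on each $\sigma\in\cP_Z$, say equal to $Q_\sigma$. The stabilizer of $\sigma$ in $G$ acts trivially on $Q_\sigma$, because it fixes the $m_j$ and the $t_j$.

Take a point $z\in\sigma$ and a chart
\begin{equation}\label{chart}
\cV\longrightarrow T\times_{\Spec\ZZ[P]}\Spec\ZZ[Q_\sigma]
\end{equation}
on a Zariski neighbourhood $\cV$ of $z$, small enough for this morphism to be smooth. The strata of the target over $\Sigma_T$ correspond to the faces $F\subset Q_\sigma$ with $F\cap P=0$. Their closures are the schemes $\Sigma_T\times\Spec\ZZ[F]$. The preimages of these closures are normal and contain $z$, so they are irreducible once $\cV$ is small. Since strata are irreducible, the faces $F$ correspond bijectively to the $\tau\le\sigma$, with $Q_\tau=Q_\sigma/F$. Moreover $\overline\tau\cap\cV$ is smooth over $\Sigma_T\times\Spec\ZZ[F]$.

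\begin{lem}\label{adapted}
Every $T$ can be refined to a két neighbourhood adapted to $Z$.
\end{lem}
\begin{proof}
By (L3) we may assume that $\cZ\to T$ is saturated. The local description shows that $\overline\sigma\to\Sigma_T$ is proper and flat with geometrically normal fibres, and that $\sigma$ is smooth over $\Sigma_T$ and dense in each fibre. So the Stein factorization of $\overline\sigma$ is finite étale over $\Sigma_T$. After étale localization at $\bar s$, all these finitely many Stein factorizations split. The closure of each new stratum then has connected and normal, hence irreducible, geometric fibres.
\end{proof}

\section{Comparison result and constructibility}

We now show that the poset $\cP_Z$, with its group action, determines the topological coverings of the fibres of $Z$. This holds at every point whose reduction lies in $\Sigma_T$, whatever its field. Theorem~\ref{A} follows by letting $Z$ vary.

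\subsection{The reduction map}

Keep the notation of \S\ref{strata}, with $T$ adapted to $Z$. An analytic point $y$ of $T^\circ$ is \emph{centred} if it extends to a morphism $\Spec O_C\to T$ which sends the closed point $\tilde y$ into $\Sigma_T$. Each point of $\cZ_y^{\an}$ then has a reduction in $\cZ_{\tilde y}$. Taking its stratum gives a map
\[r:\cZ_y^{\an}\to\cP_Z .\]
It is $G\times H$-equivariant. It is continuous because the tube of a Zariski closed set is open.

\begin{prop}\label{tube}
The restriction of $r$ to $A=(\cZ^\circ_y)^{\an}$ is a $1$-equivalence. For each $\sigma\in\cP_Z$, the set $r^{-1}(\sigma)$ contains a point which lies over a generic point of $\cZ_y$ and is fixed by the stabilizer of $\sigma$ in $G$.
\end{prop}
\begin{proof}
By \S\ref{top} we may enlarge $C$, and so assume that $|C^*|=\RR_{>0}$. The functions $-\log|m_j|$ define a continuous map from the compact space $\cZ_y^{\an}$ to $[0,\infty]^\nu$. By (c), the preimage of $[0,\infty)^\nu$ is $A$. We obtain a proper map $\trop:A\to\RR^\nu$.

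Let $\Delta_\sigma$ be the set of homomorphisms $u:Q_\sigma\to\RR_{\ge0}$ whose restriction to $P$ is $t\mapsto-\log|t(y)|$. Let $\Delta_\sigma^\circ$ be the subset where $u^{-1}(0)=0$. By (c), the map $u\mapsto(u(m_j))_j$ identifies $\Delta_\sigma$ with a closed convex polyhedron in $\RR^\nu$. For $u\in\Delta_\sigma$, the face $u^{-1}(0)$ meets $P$ only in $0$, because $y$ is centred. Therefore
\[\Delta_\sigma=\coprod_{\tau\le\sigma}\Delta_\tau^\circ .\]
If $x\in A$ and $r(x)=\tau$, then $\trop(x)\in\Delta^\circ_\tau$. Such points $x$ exist: by flatness the tube of a closed point of $\tau_{\tilde y}$ is a nonempty open set, and $A$ is dense. So every $\Delta^\circ_\tau$ is nonempty.

With the notation of lemma~\ref{poset}, we have a proper map $A_\sigma\to\Delta_\sigma$. Its fibre at $u\in\Delta^\circ_\tau$ is
\[F_u=\{x\in A:\ r(x)=\tau,\ \trop(x)=u\}.\]
We show that $F_u$ has good reduction. Write $Q=Q_\tau$. Since $Q^{\gp}/P^{\gp}$ is free, the homomorphism $P^{\gp}\to C^*$ given by $y$ extends to some $c:Q^{\gp}\to C^*$ with $-\log|c|=u$. Consider
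\[\mathcal G=\Spec O_C[Q^{\gp}/P^{\gp}]\longrightarrow\mathcal T=\Spec\big(O_C\otimes_{\ZZ[P]}\ZZ[Q]\big),\qquad \chi^q\mapsto c(q)\chi^{\bar q}.\]
This morphism identifies the generic fibre of the formal torus $\widehat{\mathcal G}$ with the domain where $|\chi^q|=|c(q)|$ for all $q$. It sends the special fibre of $\mathcal G$ to the origin of $\mathcal T_{\tilde y}$.

Take a small chart $\cV$ as in \eqref{chart} at a point of $\tau$. The scheme $\cV_{O_C}\times_{\mathcal T}\mathcal G$ is smooth over $O_C$. Its special fibre is $(\tau\cap\cV)_{\tilde y}\times\mathcal G_{\tilde y}$. The generic fibre of its formal completion is the part of $F_u$ which reduces into $\cV$. Two such charts differ by a homomorphism $Q^{\gp}/P^{\gp}\to O^*$, and multiplying the coordinates of $\mathcal G$ by these units identifies the two schemes over the overlap.

The formal completions therefore glue to a smooth, separated, quasicompact formal scheme $\mathfrak F$ with generic fibre $F_u$. Its special fibre is a torus bundle over $\tau_{\tilde y}$, which is connected because $T$ is adapted. By (B3), $F_u$ is contractible. By (T1), $A_\sigma$ is $1$-connected, and lemma~\ref{poset} gives the first assertion.

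An element of $G$ which preserves $\tau$ acts trivially on $Q_\tau$. So it carries charts to charts and acts on $\mathfrak F$. It fixes the unique point which reduces to the generic point of the special fibre. The residue field of this point has transcendence degree $\dim\cZ_y$ over that of $C$, so the point lies over a generic point of $\cZ_y$.
\end{proof}

\subsection{Comparison theorem}

Let $\Theta_Z(\Gamma)$ be the set of classes of $G\times H$-equivariant $\Gamma$-torsors on $\cP_Z$ such that, for each $\sigma$, the stabilizer of $\sigma$ in $G$ acts trivially on the stalk at $\sigma$. This functor does not involve $y$.

\begin{thm}\label{comp}
For every centred analytic point $y$ of $T^\circ$ there is a bijection, natural in $\Gamma$,
\[\mathrm H^1_H(Z_y^{\an},\Gamma)\simeq\Theta_Z(\Gamma).\]
Two classes correspond if and only if their pullbacks to $(\cZ_y^\circ)^{\an}$ are $G\times H$-equivariantly isomorphic.
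\end{thm}
\begin{proof}
Let $B$ and $B'$ be the analytifications of the pullbacks of $Z_y$ to $U_y$ and to $U'_y$. We have equivariant maps
\[Z_y^{\an}\longleftarrow B\longleftarrow B'\longrightarrow(\cZ^\circ_y)^{\an}\stackrel r\longrightarrow\cP_Z .\]
The first and third are $1$-equivalences by (B2), and the fourth is one by proposition~\ref{tube}. By (e), the second identifies $B$ with the topological quotient $B'/G$.

By (T2), $H$-equivariant torsors on $Z_y^{\an}$ thus correspond to those $G\times H$-equivariant torsors $\Phi$ on $\cP_Z$ for which the stabilizer in $G$ of each $x\in B'$ acts trivially on $\Phi_{r(x)}$. The stabilizer of $x$ is contained in that of $r(x)$. The two are equal for the points provided by proposition~\ref{tube}, which lie in $B'$. So this is the condition which defines $\Theta_Z$.
\end{proof}

\subsection{Constructibility of the tempered fundamental group}\label{constr}

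The scheme $X_{\tS^\circ}$ is a countable limit of schemes of finite type over $\ZZ$, so it has countably many finite étale coverings. Choose a cofinal sequence $(Z_i)$ of connected Galois $\LL$-coverings, with groups $H_i$. By lemma~\ref{adapted} it is defined over a sequence of két neighbourhoods $T_i$, with $T_i$ adapted to $Z_i$.

The két morphisms $\cZ_{i+1}\to\cZ_i$ send strata into strata, and the resulting maps of posets commute with $r$. So the functors $\Theta_i=\Theta_{Z_i}$ form an inductive system, and the bijections of theorem~\ref{comp} are compatible with it.

Let $y$ be an analytic point of $\tS^\circ$ which is centred on every $T_i$. By proposition~\ref{covers}, the $Z_{i,y}$ form a cofinal sequence of Galois $\LL$-coverings of $X_y$. By theorem~\ref{comp} and lemma~\ref{tower}, the isomorphism class of $\gtemp(X_y)^\LL$ does not depend on $y$.

Since $S$ is proper over $\ZZ$, every analytic point of $S^\circ$ extends to $O_C$, and so has a \emph{centre} in $S$. For each stratum $\Sigma$ of $S$, fix an analytic point $y_\Sigma$ of $S^\circ$ whose centre is the generic point $\xi$ of $\Sigma$. One may use the order valuation of $O_{S,\xi}$, or the field $\kappa(\xi)((t))$ if $\Sigma=S^\circ$.

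\begin{prop}\label{stratum}
If $y$ is an analytic point of $S^\circ$ with centre in $\Sigma$, and $p(y)\notin\LL$, then $\gtemp(X_y)^\LL\simeq\gtemp(X_{y_\Sigma})^\LL$.
\end{prop}
\begin{proof}
Take for $\bar s$ the centre of $y$. The strict localization of $S$ at $\bar s$ has a point above $\xi$, at which all the $t_j$ vanish. The valuation rings of $y$ and $y_\Sigma$ are strictly henselian and contain roots of all their elements. So both points lift to analytic points of $\tS^\circ$ centred on every $T_i$, and the preceding discussion applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{A}]
The family comes from a smooth family over a finitely generated subring of $A$ \cite[8.3.4, 9.7.7]{ega}. So we may assume that $A$ is finitely generated. For an integral closed subscheme $Y$ of $\Spec A$, choose a log alteration of $X_Y$. The image of $S^\circ$ contains a dense open subset of $Y$.

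For a stratum $\Sigma$ of $S$, let $\Omega(S,\Sigma)$ be the class of analytic points of $\Spec A$ which lift to a point of $S^\circ$ with centre in $\Sigma$. By noetherian induction, finitely many classes $\Omega(S,\Sigma)$ exhaust all analytic points. None of these choices depends on $\LL$.

Membership in $\Omega(S,\Sigma)$ is a first order condition on a point with values in a valued field. Algebraically closed nontrivially valued fields admit quantifier elimination, uniformly in the characteristic (A.~Robinson; see \cite[ch.~2]{HL}). So this condition is a boolean combination of finitely many inequalities $|a(y)|\le|b(y)|$ with $a,b\in A$. Let $a_1,\dots,a_n$ be all the elements which occur for our finitely many classes. Two points as in the theorem lie in a common class, and proposition~\ref{stratum} concludes.
\end{proof}

\begin{cor}\label{finite}
Let $(p')$ be the set of all primes other than $p$.
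\begin{enumerate}[(i)]
\item The fibres of a smooth family over a quasicompact base, at the analytic points of residual characteristic $p$, have finitely many $(p')$-tempered fundamental groups up to isomorphism. Their number is bounded independently of $p$.
\item Smooth varieties over algebraically closed nonarchimedean fields of residual characteristic $p$ have only countably many $(p')$-tempered fundamental groups. In mixed characteristic each of them is the group of a variety defined over $\overline{\mathbf Q}\subset\mathbf C_p$.
\item Fix a smooth family over a scheme of finite type over $\ZZ$. For all large $p$, the same $(p')$-tempered fundamental groups occur for its fibres over $\mathbf C_p$, over the completed algebraic closure of $\mathbf F_p((t))$, and over that of $\mathbf C((t))$.
\end{enumerate}
\end{cor}
\begin{proof}
There are finitely many ways to order $|a_1|,\dots,|a_n|$, which gives (i). Every smooth variety is a fibre of one of the countably many smooth families over finitely generated rings. For such a family, the existence of a point with a given ordering is a first order sentence. The theory of algebraically closed nontrivially valued fields with given characteristic and residual characteristic is complete, and $\overline{\mathbf Q}$ with a $p$-adic valuation is such a field. This gives (ii). Part (iii) follows by the compactness theorem.
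\end{proof}

\begin{rem}
The residual characteristic has to be excluded from $\LL$ in theorem~\ref{A}. The full tempered group of a $p$-adic Mumford curve determines its metric graph \cite{metric}, so it takes infinitely many values in genus $2$.
\end{rem}

\section{Cospecialization}

In this section $K$ is an algebraically closed nonarchimedean field. We first compare the topological fundamental groups of nearby fibres of one proper smooth morphism. We then use the functors $\Theta_i$ to treat all coverings together. The same local comparison gives the homotopy sequence.

\subsection{Cospecialization of topological fundamental groups}

Let $V$ be a $K$-scheme of finite type, $W\to V$ a proper smooth family of relative dimension $d$, and $v_0\in V^{\an}$. Put $\Gamma_0=\gtop(W_{\bar v_0}^{\an})$, which is finitely generated by (B1) and (B2). By \eqref{lim}, the universal covering of $W^{\an}_{\bar v_0}$ extends to a $\Gamma_0$-torsor $E$ on $W_N$, for some neighbourhood $N$ of $\bar v_0$. Any two extensions become isomorphic on a smaller neighbourhood.

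\begin{lem}\label{level}
If $N$ is small enough, then for every geometric point $\bar v$ of $N$:
\begin{enumerate}[(i)]
\item $E_{\bar v}$ is connected, that is, $\gtop(W_{\bar v}^{\an})\to\Gamma_0$ is surjective;
\item if $v_0\in V(K)$, then $\gtop(W_{\bar v}^{\an})\to\Gamma_0$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Over an open neighbourhood $N'\subset N$ of the marked point, $E$ is an analytic space, and $h:E\to N'$ is smooth and separated. Let $\ell$ be a prime other than the residual characteristic, and put $\mathcal F=R^{2d}h_!\,\mu_\ell^{\otimes d}$. By base change and the trace isomorphism \cite[th.~5.3.1, 7.2.1]{berk93}, the stalk $\mathcal F_{\bar v}$ is the $\mathbf F_\ell$-vector space with basis $\pi_0(E_{\bar v})$.

After shrinking the neighbourhood, $W$ has a section over it. By the inverse function theorem, we may assume that $E$ contains an open subspace $D$ isomorphic over $N'$ to the product of $N'$ and an open polydisc. The trace isomorphism for $D$ gives a section $\delta$ of $\mathcal F$. Its value at $\bar v$ is the component containing $D_{\bar v}$.

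Since $E_{\bar v_0}$ is connected, $\gamma\delta=\delta$ at $\bar v_0$ for all $\gamma\in\Gamma_0$. For a finite set of generators, these equalities hold on a common neighbourhood. There the component containing $D_{\bar v}$ is stable under $\Gamma_0$. As $\Gamma_0$ permutes the components transitively, there is only one.

(ii) We may take $N$ to be a connected affinoid neighbourhood of $v_0$ in $V^{\an}$. Zariski locally, $W$ is given in $\mathbf A_V^{d+c}$ by $c$ equations whose Jacobian with respect to the last $c$ variables is invertible. Intersect such a chart with a large closed polydisc, and let $A'$ be the fibre of the result at $v_0$. For $N$ small, Newton's method in the last $c$ variables identifies the part above $N$ with $A'\times N$.

By compactness and local contractibility, $W^{\an}_{v_0}$ is covered by the interiors of finitely many connected strictly affinoid domains $A_j$, each contained in a domain $A'_j$ as above in such a way that $\gtop(A_j)\to\gtop(A'_j)$ is trivial. For $N$ small, the domains $\mathcal A_j=A_j\times N\subset A'_j\times N$ cover $W_N$, by properness. By (B1) applied to $A'_j$, the map $\gtop(A_j)\to\gtop(A'_j)$ remains trivial after extension of scalars. So every topological covering of every fibre $W^{\an}_{\bar v}$ is trivial on each $\mathcal A_{j,\bar v}$.

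A double or triple intersection of the $\mathcal A_j$ is a finite union of rational domains in some $A_j\times N$. A rational domain is unchanged by a small perturbation of the functions defining it. So after shrinking $N$, each such intersection is the product of its fibre at $v_0$ with $N$. Since $K$ is algebraically closed, its connected components correspond bijectively to those of each of its geometric fibres.

Form the $2$-complex whose vertices are the $\mathcal A_j$, and whose edges and triangles are the components of the double and triple intersections. It is the same for $W_N$ and for every $W_{\bar v}^{\an}$. Its coverings correspond to the coverings which are trivial on each member of the cover. Its universal covering therefore gives a $\Gamma_0$-torsor on $W_N$ which restricts to the universal covering of every geometric fibre. This torsor is isomorphic to $E$ on a smaller neighbourhood.
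\end{proof}

\subsection{Cospecialization of tempered fundamental groups}

\begin{proof}[Proof of theorem~\ref{B}]
Extension of scalars to the completed algebraic closure is open and surjective on analytifications. So we may assume that $K$ is algebraically closed, and also that $Y$ is affine. Descend $X$ to a proper smooth family over a finitely generated ring. The classes $\Omega(S,\Sigma)$ of \S\ref{constr} give finitely many subsets $\Omega$ which cover $Y^{\an}$. On each of them, the group of the fibre is isomorphic to $\gtemp(X_{y_\Sigma})^\LL$.

Let $N$ be the complement of those closures $\overline\Omega$ which do not contain $y_0$. It is enough to construct, for each $\Omega$ with $y_0\in\overline\Omega$, one homomorphism
\[\gtemp(X_{y_\Sigma})^\LL\to\gtemp(X_{\bar y_0})^\LL\]
with the required properties.

\emph{Step 1: a limit point.} Choose an ultrafilter $\mathfrak u$ on $\Omega$ converging to $y_0$. The words ``almost all'' will refer to $\mathfrak u$. For each $y\in\Omega$ choose a geometric point $\bar y\in Y(C_y)$, and a lift $\lambda_y\in S^\circ(C_y)$ with centre in $\Sigma$. Let $C^*$ be the ultraproduct of the $C_y$. It is an algebraically closed field, and it has two strictly henselian valuation rings: the ultraproduct $O^*$ of the $O_{C_y}$, and
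\[R=\{(c_y):\ \textstyle\lim_{\mathfrak u}|c_y|<\infty\}.\]

The residue field of $R$ carries the absolute value $\lim_{\mathfrak u}|c_y|$. The family $(\bar y)$ is a point of $Y(R)$, and its reduction determines a geometric point $\bar y_0$ above $y_0$. So $(\bar y)$ lifts canonically to the strict localization of $Y$ at $\bar y_0$. For every étale neighbourhood $V$ of $\bar y_0$, almost all the $\bar y$ thus lift to $V$, and these lifts converge in $V^{\an}$ to the image of $\bar y_0$.

The family $(\lambda_y)$ is a point of $S(O^*)$. Its closed point $\bar s$ lies in $\Sigma$ and has characteristic $p$. Lift it to the scheme $\tS$ attached to $\bar s$. For every két neighbourhood $T$, almost all the $\lambda_y$ then lift to centred points of $T^\circ$. Take $Z_i$, $H_i$, $T_i$ and $\Theta_i$ as in \S\ref{constr}. Lifting $y_\Sigma$ to $\tS$ as in proposition~\ref{stratum}, we get groups $\pi_i$ with
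\[\Theta_i(\Gamma)=\Hom(\pi_i,\Gamma)/\text{conjugation},\qquad\varprojlim\pi_i=\gtemp(X_{y_\Sigma})^\LL.\]

\emph{Step 2: the coverings near $y_0$.} By proposition~\ref{covers}, the $Z_{i,C^*}$ form a cofinal sequence of Galois $\LL$-coverings of $X_{C^*}$. By Grothendieck's specialization theorem \cite[X, 2.1, 3.9]{sga}, they are the pullbacks of a sequence of $H_i$-torsors $W_i\to X_{V_i}$, where the $V_i$ are affine étale neighbourhoods of $\bar y_0$. The $W_{i,\bar y_0}$ form a cofinal sequence for $X_{\bar y_0}$, and we may assume that each $W_i\to V_i$ is a proper smooth family.

Put $\pi_i^0=\pi(W_{i,\bar y_0}/X_{\bar y_0})$. By \eqref{rep}, the identity of $\pi_i^0$ gives an $H_i$-equivariant $\pi_i^0$-torsor on $W_{i,\bar y_0}^{\an}$. After refining $V_i$, it extends to an equivariant torsor $E_i$ over a neighbourhood $N_i\subset V_i^{\an}$. Each geometric point $\bar v$ of $N_i$ then gives an outer homomorphism
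\[\psi_{i,\bar v}:\pi(W_{i,\bar v}/X_{\bar v})\to\pi_i^0 .\]
We shrink the $N_i$ successively so that $N_{i+1}$ maps into $N_i$ and the following hold.
\begin{itemize}
\item The $\psi_{i,\bar v}$ commute, up to conjugation, with the projections to $H_i$ and with the transition maps.
\item Each $\psi_{i,\bar v}$ is surjective, and it is bijective if $y_0$ is rigid.
\end{itemize}
The first condition amounts to isomorphisms of equivariant torsors, which exist at $\bar y_0$ and extend by (T3). Given the first, the second is lemma~\ref{level} for $W_i\to V_i$.

\emph{Step 3: finitely many values.} Choose an increasing sequence of finitely generated $K$-subalgebras of $C^*$, with spectra $B_i$. Take them so large that the $C^*$-points of $V_i$ and of $T_i^\circ$ factor through $B_i$, and that the identification of $W_i$ with $Z_i$ is defined over $B_i$, compatibly with the transition maps.

Let $\Lambda_i\subset B_i^{\an}$ be the set of points which map into $N_i$ and give centred points of $T_i^\circ$. Being centred means that $|a|\le1$ for a finite set of generators $a$ of $O(T_i)$, and that $|t_j|<1$ for all $j$. So $\Lambda_i$ is semialgebraic and locally compact. The $C^*$-point of $B_i$ is represented by points $b_y\in B_i(C_y)$. By step 1, almost all of them lie in $\Lambda_i$.

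For a geometric point $\bar b$ of $\Lambda_i$, theorem~\ref{comp} turns the fibre of $E_i$ into a class
\[\phi_i(\bar b)\in\Theta_i(\pi_i^0).\]
By the characterization given in that theorem, it depends only on the underlying point $b\in\Lambda_i$. We claim that it is a locally constant function of $b$.

Let $\mathcal W$ be the part of $(\cZ_i\times_{T_i}B_i)^{\an}$ above $\Lambda_i$. It is proper over $\Lambda_i$. Taking the stratum of the reduction defines a continuous map $r:\mathcal W\to\cP_{Z_i}$. Since $X$ is proper, (d) shows that over $T_i^\circ$ the scheme $\cZ_i$ is the pullback of $Z_i$ to $\cX$. In particular its fibres are smooth, and $E_i$ pulls back to $\mathcal W$.

Let $\Phi$ represent $\phi_i(b)$. The equivariant torsors $E_i$ and $r^*\Phi$ on $\mathcal W$ are isomorphic on $(\cZ^\circ_{i,\bar b})^{\an}$. By (B2) they are isomorphic on the whole compact fibre $\cZ^{\an}_{i,\bar b}$. Apply (T3) to the limit \eqref{lim}, in which small neighbourhoods of $\bar b$ are intersected with the preimage of $\Lambda_i$. The isomorphism extends over one of these sets, whose image is a neighbourhood of $b$ in $\Lambda_i$. On this neighbourhood $\phi_i$ is the class of $\Phi$, which proves the claim.

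By (B1), $\Lambda_i$ has finitely many connected components. So $\phi_i$ takes finitely many values.

\emph{Step 4: passage to the limit.} By step 3, there is a class $\phi_i\in\Theta_i(\pi_i^0)$ which equals $\phi_i(b_y)$ for almost all $y$. View it as an outer homomorphism $\pi_i\to\pi_i^0$. For almost all $y$ it is the composite
\[\pi_i\simeq\pi(Z_{i,b_y}/X_{\bar y})\xrightarrow{\ \psi_{i,b_y}\ }\pi^0_i,\]
where the first map comes from theorem~\ref{comp}. So $\phi_i$ is surjective, it is bijective if $y_0$ is rigid, and it commutes with the projections to $H_i$ up to conjugation.

A single $y$ computes both $\phi_i$ and $\phi_{i+1}$. Hence the $\phi_i$ commute with the transition maps up to conjugation. Lemma~\ref{tower} gives a continuous homomorphism $\varprojlim\pi_i\to\varprojlim\pi_i^0$ with dense image, which is an isomorphism if $y_0$ is rigid. It induces an automorphism of each $H_i$, and therefore an isomorphism of pro-$\LL$ completions.
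\end{proof}

\subsection{The homotopy sequence}

\begin{prop}\label{exact}
Let $V$ be a smooth connected $K$-variety and $g:W\to V$ a proper smooth family with a section $e$. For every geometric point $\bar v$ of $V^{\an}$, the sequence
\[\gtop(W_{\bar v}^{\an})\to\gtop(W^{\an})\to\gtop(V^{\an})\to1\]
is exact.
\end{prop}
\begin{proof}
The section gives surjectivity. Let $\Gamma=\gtop(W^{\an})$, and let $\widetilde W$ be the universal covering of $W^{\an}$. Say that two points of $\widetilde W$ above $e(v)$ are equivalent if they lie in the same component of the pullback $\widetilde W_{\bar v}$. The equivalence classes correspond bijectively to these components.

Fix $v_0$, and take $\Gamma_0$ and $E$ as in lemma~\ref{level}. By (T3), over a small neighbourhood of $\bar v_0$ the torsor $\widetilde W$ is induced from $E$ along $\Gamma_0\to\Gamma$. So it has there a locally constant map to the set of cosets of the image of $\Gamma_0$. By lemma~\ref{level}(i), the fibres of this map cut out exactly the components of each $\widetilde W_{\bar v}$. Our equivalence relation is therefore locally constant, and the quotient of $e^*\widetilde W$ by it is a covering $F$ of $V^{\an}$.

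Every component of $\widetilde W_{\bar v}$ contains a point above $e(\bar v)$, so it is preserved by the Galois group of $\mathcal H(v)$. Sending a point to its geometric component thus defines a surjection $\widetilde W\to g^*F$. The local description shows that it is a morphism of coverings of $W^{\an}$.

Hence the fibre of $g^*F$ at $e(v)$ is the $\Gamma$-set of cosets of the image of $\gtop(W_{\bar v}^{\an})$. The kernel of $\Gamma\to\gtop(V^{\an})$ acts trivially on this fibre, so it is contained in that image.
\end{proof}

\begin{proof}[Proof of theorem~\ref{C}]
Let $e$ be the section. It splits $\gtemp(X)^\LL\to\gtemp(Y)^\LL$, which is therefore surjective. Given a Galois $\LL$-covering $Z$ of $X$, let $V$ be a connected component of $e^*Z$. Let $W$ be the component of $Z\times_YV$ which contains the tautological section. Then $W\to X$ and $V\to Y$ are Galois $\LL$-coverings, and $W$ dominates $Z$.

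The Stein factorization of $W\to V$ is finite étale, connected, and has a section. So $W\to V$ is a proper smooth family. For $\bar v$ above $\bar y$, the group $\Gal(W_{\bar v}/X_{\bar y})$ is then the kernel of $\Gal(W/X)\to\Gal(V/Y)$. Together with proposition~\ref{exact}, this shows that
\[\pi(W_{\bar v}/X_{\bar y})\to\pi(W/X)\to\pi(V/Y)\]
is exact.

The group $\gtemp(X_{\bar y})^\LL$ surjects onto the first term. So it has the same image in $\pi(W/X)$ as the kernel of $\gtemp(X)^\LL\to\gtemp(Y)^\LL$. Since the coverings $W$ are cofinal, its image is dense in this kernel.
\end{proof}

\begin{rem}
Suppose, in proposition~\ref{exact}, that one geometric fibre has good reduction. By (B3) we get $\gtop(W^{\an})\simeq\gtop(V^{\an})$. Every loop in every degenerate fibre is then contractible in the total space.
\end{rem}

\end{document}
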